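\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Returns to Pesin sets for Hölder cocycles]{Exponential returns to Pesin sets for Hölder cocycles: prevalence and a sharp threshold}
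\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gouëzel and Stoyanov proved exponential large deviations, and exponential returns to Pesin sets, for cocycles over a subshift of finite type that are locally constant, or that have invariant holonomies and are pinching and twisting. We prove both properties for almost every Hölder cocycle, in every dimension and for all Gibbs measures at once, with no holonomy or bunching assumption. We also determine which Lyapunov spectra force them for an $\alpha$-Hölder cocycle: exactly those with $\lambda_1-\lambda_d<\alpha$. At the threshold, the probability of a large deviation can already decay arbitrarily slowly. Finally, continuous invariant holonomies suffice, without pinching or twisting.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Oseledets theorem describes the growth of a linear cocycle along almost every orbit, with constants that are only measurable. These constants are bounded on Pesin sets. To use Pesin theory quantitatively, one has to know how unlikely it is for an orbit to spend much time outside such a set. Gouëzel and Stoyanov~\cite{GS} reduced this question to large deviations for norms of matrix products, and proved the latter for several classes of cocycles over hyperbolic dynamics. They also showed that continuity of the cocycle is not enough. This article deals with the class that lies in between, that of general Hölder cocycles.

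Throughout, $T:\Sigma\to\Sigma$ is an infinite transitive two-sided subshift of finite type, with the distance $d(x,y)=\exp(-\min\{\abs n: x_n\neq y_n\})$. The space $C^\alpha$ and its norm $\norm{\cdot}_\alpha$ refer to this distance, and make sense for every $\alpha>0$. A \emph{Gibbs measure} $\mu$ is the equilibrium state of a Hölder potential. A \emph{cocycle} is a continuous map $M:\Sigma\to GL(d,\R)$; this covers continuous vector bundles, which are trivial over $\Sigma$. We write $M^n(x)=M(T^{n-1}x)\dotsm M(x)$ and $M^{-n}(x)=M^n(T^{-n}x)^{-1}$. The Lyapunov exponents for $\mu$ are $\lambda_1\geq\dots\geq\lambda_d$, and $E_i(x)$ is the Oseledets subspace of $\lambda_i$. As in~\cite{GS}, Pesin sets are the sublevel sets of
\[
A_\epsilon(x)=\sup_i\ \sup_{v\in E_i(x)\setminus\{0\}}\ \sup_{m,n\in\Z}
\frac{\norm{M^n(x)v}}{\norm{M^m(x)v}}e^{-(n-m)\lambda_i}e^{-(\abs n+\abs m)\epsilon/2}.
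\]
A sequence of sets is \emph{exponentially small} if their $\mu$-measures are $O(e^{-cn})$ for some $c>0$. A set $A$ is \emph{$\delta$-recurrent} if the sets $\{x:\Card\{0\leq j<n: T^jx\notin A\}\geq\delta n\}$ are exponentially small.

\begin{definition}
The cocycle $M$ has \emph{exponential large deviations for all exponents} if, for all $i\leq d$ and $\epsilon>0$, the sets
\[
\bigl\{x:\abs[\big]{\log\norm{\Lambda^iM^n(x)}-n(\lambda_1+\dots+\lambda_i)}\geq n\epsilon\bigr\}
\]
are exponentially small. It has \emph{exponential returns to Pesin sets} if, for all $\epsilon,\delta>0$, the set $\{A_\epsilon\leq C\}$ is $\delta$-recurrent for some $C$.
\end{definition}

The first property implies the second by~\cite[Theorem~1.7]{GS}. We check in Proposition~\ref{prop:equiv} that they are equivalent. Thus each result below, positive or negative, is also a result on returns to Pesin sets.

Apart from the case of a single exponent and from triangular extensions, \cite[Theorem~1.5]{GS} gives exponential large deviations for cocycles with continuous invariant holonomies that are locally constant, or pinching and twisting, or two-dimensional. For typical fiber-bunched cocycles, Park and Piraino~\cite{PP} then obtained a large deviation principle, and Duarte, Klein and Poletti~\cite{DKP} obtained bounds that are uniform in the cocycle. Stoyanov~\cite{St} treats continuous cocycles whose Oseledets flags are upper semicontinuous. Two expectations are formulated in~\cite{GS}: that holonomies alone should suffice, and that there should be counterexamples with a small Hölder exponent. Both follow from our results.

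\subsection{Large deviations for almost every Hölder cocycle}

Our first theorem makes no structural assumption on the cocycle.

\begin{thm}\label{thm:prevalent}
There is a random map $\Omega:\Sigma\to\R^{d\times d}$, whose law is compactly supported in $C^\alpha$ for every $\alpha>0$, with the following property. Let $M:\Sigma\to\R^{d\times d}$ be any Hölder map. Almost surely, if $M+\Omega$ takes invertible values, then it has exponential large deviations for all exponents with respect to every Gibbs measure.
\end{thm}

In the language of~\cite{HSY}, the conclusion is prevalent among $\alpha$-Hölder cocycles, for each $\alpha$. The genericity statement of~\cite{GS} in Hölder topology is restricted to fiber-bunched cocycles.

The proof shows that the exponents are continuous along invariant measures whose free energy tends to the pressure. Continuity of this kind is central in the work of Buzzi, Crovisier and Sarig on strong positive recurrence~\cite{BCS}. We also borrow two ideas from localization theory: fractional moments~\cite{AM}, and perturbations with independent parameters at every scale~\cite{Ch}.

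\subsection{Sufficient conditions and their optimality}

Let $W^u_\loc(x)=\{y:y_n=x_n\text{ for }n\leq0\}$ and $W^s_\loc(x)=\{y:y_n=x_n\text{ for }n\geq0\}$. An \emph{invariant unstable holonomy} is a family of invertible matrices $H_{x\to y}$, for $y\in W^u_\loc(x)$, such that
\begin{equation}\label{eq:holonomy}
H_{y\to z}H_{x\to y}=H_{x\to z},\qquad
M^{-n}(y)H_{x\to y}=H_{T^{-n}x\to T^{-n}y}M^{-n}(x)\quad(n\geq0).
\end{equation}
It is \emph{continuous} if it is jointly continuous in $(x,y)$. Stable holonomies are defined by reversing time. Birkhoff sums are denoted by $S_n$.

\begin{thm}\label{thm:sufficient}
Let $\mu$ be a Gibbs measure and $M$ a cocycle satisfying the two conditions below.
\begin{itemize}
\item[(u)] Either $M$ has a continuous invariant unstable holonomy, or there is a continuous function $w$ with $\int w\dd\mu>\lambda_1-\lambda_d$ such that
\[
\norm{M(T^{-n}x)-M(T^{-n}y)}\leq Ce^{-S_nw(T^{-n}x)}\qquad(n\geq0,\ y\in W^u_\loc(x)).
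\]
\item[(s)] Either $M$ has a continuous invariant stable holonomy, or $M$ is Hölder.
\end{itemize}
Then $M$ has exponential large deviations for all exponents. In particular, this holds if $M$ has continuous invariant stable and unstable holonomies, and it holds if $M\in C^\alpha$ and $\lambda_1-\lambda_d<\alpha$.
\end{thm}

The last inequality is the non-uniform fiber bunching of Viana~\cite{Vi}; see also~\cite{FM}. It cannot be relaxed, even to an equality.

\begin{thm}\label{thm:counter}
Let $\mu$ be a Gibbs measure, let $\alpha>0$, and let $\beta_n>0$ tend to $0$. There is an $SL(2,\R)$-valued cocycle $M\in C^\alpha$ with $\lambda_1-\lambda_2=\alpha$ such that, for infinitely many $n$,
\[
\mu\{x:\log\norm{M^n(x)}\leq n\lambda_1/2\}\geq\beta_n .
\]
\end{thm}

The corresponding example in~\cite[Theorem~A.3]{GS} is only continuous. Theorem~\ref{thm:counter} shows that ``almost surely'' cannot be replaced by ``always'' in the space $C^\alpha$, however large $\alpha$ is. It also gives the exact range of spectra.

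\begin{cor}\label{cor:sharp}
Fix a Gibbs measure, $\alpha>0$ and real numbers $\lambda_1\geq\dots\geq\lambda_d$. All the cocycles in $C^\alpha$ with these exponents have exponential large deviations for all exponents if and only if $\lambda_1-\lambda_d<\alpha$.
\end{cor}
\begin{proof}
One direction is in Theorem~\ref{thm:sufficient}. If $\alpha'=\lambda_1-\lambda_d\geq\alpha$, let $M'$ be given by Theorem~\ref{thm:counter} for $\alpha'$ and $\beta_n=1/n$, and put $M=e^{(\lambda_1+\lambda_d)/2}M'\oplus\diag(e^{\lambda_2},\dots,e^{\lambda_{d-1}})$. Let $i$ be the multiplicity of $\lambda_1$. For infinitely many $n$, with probability at least $1/n$, the $i$-th singular value of $M^n$ is at most $\exp(n\max(\lambda_1-\alpha'/4,\lambda_{i+1}))$.
\end{proof}

\subsection{Applications}

We give one positive and one negative consequence for derivative cocycles. In the first, pinching is required only of the exponents of the given measure.

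\begin{cor}
Let $f$ be a transitive $C^2$ Anosov diffeomorphism with a Gibbs measure. Assume that the ratio of any two Lyapunov exponents of the same sign is less than $2$. Then $Df$ has exponential returns to Pesin sets.
\end{cor}
\begin{proof}
Code $f$ by a Markov partition. Over each small cylinder, trivialize $E^u$ by projecting it onto a fixed subspace in a chart. Then $Df|E^u$ becomes a Hölder cocycle, which is locally Lipschitz along unstable leaves since these are uniformly $C^2$. Let $w=-N^{-1}\log\norm{Df^{-N}|E^u}$. By (F1) below and bounded distortion, $f^{-n}$ contracts the local unstable manifold of $x$ by a factor $O(e^{-S_nw(f^{-n}x)})$. As $N\to\infty$, $\int w$ tends to the smallest positive exponent, so Theorem~\ref{thm:sufficient} applies. The bundle $E^s$ is treated with $f^{-1}$, and the direct sum with~\cite[Theorem~1.5(2)]{GS}.
\end{proof}

\begin{cor}
For every integer $r\geq1$, some $C^r$ diffeomorphism between open subsets of $\R^4$ has a horseshoe on which the derivative cocycle does not have exponential returns to Pesin sets for the measure of maximal entropy.
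\end{cor}
\begin{proof}
Take an affine planar horseshoe $f$ with rates $3^{\pm1}$, and $M$ from Theorem~\ref{thm:counter} with $\alpha=(r+1)\log3$ and $\beta_n=1/n$. On the horseshoe, $\norm{M(p)-M(q)}\leq C\abs{p-q}^{r+1}$, so $M$ has a $C^r$ extension by Whitney's theorem. Let $F(p,v)=(f(p),\sigma M(p)v)$ with $\sigma>0$ small. On the invariant copy of the horseshoe in $\{v=0\}$, one has $\norm{\Lambda^3DF^n}=\sigma^n\norm{M^n}$.
\end{proof}

We do not settle the question, raised in~\cite{GS}, of such examples among contact Anosov flows.

Theorems~\ref{thm:prevalent} and~\ref{thm:sufficient} are proved in Sections~\ref{sec:prevalent} and~\ref{sec:sufficient}, and Theorem~\ref{thm:counter} in Appendix~\ref{app:counter}. The three proofs are independent.

\section{Preliminaries}

\subsection{Gibbs measures and pressure}

A function or a set has \emph{range} $r$ if it depends only on $x_{-r},\dots,x_r$. Such a function satisfies $\norm{\cdot}_\alpha\leq3e^{\alpha r}\norm{\cdot}_\infty$. We write $x=(a,b)$, with past $a=x_-=(x_n)_{n\leq0}$ and future $b=(x_n)_{n\geq0}$. The laws of $a$ and $b$ are $\mu_-$ and $\mu_+$. The following properties of a Gibbs measure are classical; see~\cite{Bo} and~\cite[Section~A.2]{AV}.
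\begin{itemize}
\item[(G1)] The law of $b$ given $a$ is $\mu_a=\rho(a,\cdot)\mu_+$, where $\rho$ is continuous, and positive exactly when $a_0=b_0$.
\item[(G2)] Extending a cylinder by $j$ symbols multiplies its measure by at most $Ce^{-cj}$.
\item[(G3)] Suppose that $T$ is mixing. If $A$ depends on the coordinates $\leq0$ and $B$ on the coordinates $\geq j$, with $j\geq1$, then $\mu(A\cap B)\leq(1+Ce^{-cj})\mu(A)\mu(B)$.
\end{itemize}

For a continuous function $g$ with pressure $P(g)$ and an invariant probability $\nu$, let
\[
I_g(\nu)=P(g)-h(\nu)-\int g\dd\nu\geq0,\qquad \gap(g)=P(g)-\max_\nu\int g\dd\nu .
\]
Both are $2$-Lipschitz in $g$ for the sup norm. A Hölder potential $\psi$ has a unique equilibrium state $\mu$, of positive entropy. Hence $\gap(\psi)>0$. By upper semicontinuity of entropy, $I_\psi(\nu_j)\to0$ implies $\nu_j\to\mu$.

For an admissible word $w$ of length $j$, let $g(w)=\sup_{[w]}S_jg$. Note that $g(ww')\leq g(w)+g(w')$.

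\begin{lem}\label{lem:words}
Let $g$ have range $R\geq1$. There is $D\leq C_\Sigma R(\norm g_\infty+1)$ such that, for all $j\geq0$,
\[
\sum_{\abs w=j}e^{g(w)}\leq e^{jP(g)+D},\qquad \max_{\abs w=j}g(w)\leq j(P(g)-\gap(g))+D.
\]
\end{lem}
\begin{proof}
Keep the words whose pair of first and last symbols contributes most to the sum. They can be concatenated freely, using one connecting word of bounded length. Each junction changes the Birkhoff sum by $O(R\norm g_\infty)$. This bounds $P(g)$ from below and gives the first inequality. For the second, repeat a single word periodically.
\end{proof}

\subsection{Subadditive estimates and recurrent sets}

We use the following facts from~\cite[Lemma~3.1, Proposition~3.3, Lemma~4.2]{GS}. They also hold for $T^{-1}$.
\begin{itemize}
\item[(F1)] If $(a_n)$ is a subadditive sequence of continuous functions and $N\geq1$, there is $C_N$ with $a_n\leq S_n(a_N/N)+C_N$ for all $n$.
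\item[(F2)] Birkhoff sums of continuous functions have exponential large deviations. For any cocycle, the sets $\{\log\norm{\Lambda^iM^n}\geq n(\lambda_1+\dots+\lambda_i+\epsilon)\}$ are exponentially small.
\item[(F3)] If $g$ is continuous, $\int g\dd\mu<0$ and $\delta>0$, then $\{\sup_nS_ng\leq C\}$ is $\delta$-recurrent for large $C$.
\end{itemize}
By (F2), only lower deviations have to be estimated. By invariance of $\mu$, a $\delta$-recurrent set has measure at least $1-\delta$, and the notion is the same for $T$ and $T^{-1}$.

\begin{lem}\label{lem:open}
Let $G$ be compact and $\delta$-recurrent. If $O\subseteq G$ is relatively open and $\mu(G\setminus O)<\delta$, then $O$ is $2\delta$-recurrent.
\end{lem}
\begin{proof}
The compact set $G\setminus O$ lies in a clopen set of measure $<\delta$. Apply (F2) to the indicator function of that set.
\end{proof}

\begin{prop}\label{prop:equiv}
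A cocycle has exponential returns to Pesin sets if and only if it has exponential large deviations for all exponents.
\end{prop}
\begin{proof}
Large deviations for all exponents amount to large deviations for the logarithm of each singular value $s_j(M^n)$. They therefore hold in negative time if they hold in positive time, and~\cite[Theorem~1.7]{GS} gives exponential returns.

Conversely, let $\epsilon$ be smaller than the gaps between distinct exponents, and let $\{A_\epsilon\leq C\}$ be $\frac12$-recurrent. At a point $y$ of this set, unit vectors $v\in E_i(y)$ satisfy
\[
\abs[\big]{\log\norm{M^n(y)v}-n\lambda_i}\leq\log C+n\epsilon/2\qquad(n\geq0).
\]
These conditions on $y$ and the subspaces are closed, and they force the subspaces of distinct exponents to be in direct sum. By compactness, the splitting is uniformly transverse. The min-max principle then gives $s_j(M^n(y))\leq C'e^{n(\lambda_j+\epsilon)}$ for all $j$.

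Outside an exponentially small set, $x$ reaches such a point $y$ before time $\epsilon n$. Then $\log s_j(M^n(x))\leq n(\lambda_j+O(\epsilon))+O(1)$ for all $j$. The sum over $j$ of the left-hand sides is a Birkhoff sum of $\log\abs{\det M}$, so (F2) gives the matching lower bounds.
\end{proof}

\section{Large deviations for randomly perturbed cocycles}\label{sec:prevalent}

This section contains the proof of Theorem~\ref{thm:prevalent}. Fix $i\leq d$. For the cocycle under consideration, let $a_n$ be the logarithm of the norm of the $i$-th exterior power of its $n$-th iterate. For an invariant probability $\nu$, let $\chi(\nu)=\lim\frac1n\int a_n\dd\nu=\inf\frac1n\int a_n\dd\nu$.

We choose $\Gamma\geq1$ so that the matrices involved and their inverses have norm at most $e^{\Gamma/d}$. Adding a factor at either end of a product then changes $\log\norm{\Lambda^i\cdot}$ by at most $\Gamma$. A telescoping sum gives the following for large $n$.
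\begin{itemize}
\item[($*$)] If two strings of at most $n$ such matrices differ termwise by at most $e^{-3\Gamma n}$, the values of $\log\norm{\Lambda^i\cdot}$ on their products differ by at most $1/n$.
\end{itemize}
For an $\alpha$-Hölder cocycle, we fix an integer $K\geq2+4\Gamma/\alpha$. By ($*$), for large $n$, the coordinates in $[-Kn,Kn)$ determine $a_n$ up to $1/n$.

\subsection{A criterion in terms of invariant measures}

\begin{lem}\label{lem:criterion}
Consider a Hölder cocycle and the Gibbs measure $\mu$ of a potential $\psi$. Assume that $\liminf\chi(\nu_j)\geq\chi(\mu)$ whenever $I_\psi(\nu_j)\to0$. Then the sets $B_n=\{a_n\leq n(\chi(\mu)-\epsilon)\}$ are exponentially small for every $\epsilon>0$.
\end{lem}
\begin{proof}
Otherwise $\mu(B_n)=e^{-o(n)}$ along a subsequence. Among the words $x_{-Kn}\dots x_{Kn-1}$ with $x\in B_n$, keep those with a given pair of first and last symbols, chosen so that their cylinders still have total measure $e^{-o(n)}$. Concatenate them freely, using one connecting word of bounded length, and let $Y_n$ be the subshift so generated. By the Gibbs property and bounded distortion, the pressure of $\psi$ on $Y_n$ is $P(\psi)-o(1)$. Thus $Y_n$ carries an invariant probability $\nu_n$ with $I_\psi(\nu_n)\to0$. In particular $\nu_n\to\mu$.

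Once in every $2Kn+O(1)$ steps, an orbit in $Y_n$ meets a point where $a_n\leq n(\chi(\mu)-\epsilon)+1$. As $\abs{a_n\circ T-a_n}\leq2\Gamma$, the bound $a_n\leq n(\chi(\mu)-\epsilon/2)$ holds during the next $\epsilon n/(5\Gamma)$ steps. This bound therefore has $\nu_n$-probability at least some $p>0$ independent of $n$. By (F1), for every $N$,
\[
\chi(\nu_n)\leq\int\frac{a_n}n\dd\nu_n\leq\chi(\mu)-\frac{p\epsilon}2+\int\Bigl(\frac{a_N}N-\chi(\mu)\Bigr)^+\dd\nu_n+\frac{C_N}n .
\]
Let $n\to\infty$, then $N\to\infty$. Kingman's theorem gives $\limsup\chi(\nu_n)\leq\chi(\mu)-p\epsilon/2$, a contradiction.
\end{proof}

\subsection{The perturbation}

Let $n_k=2^{4^k}$, so that $n_{k+1}=n_k^4$. For $k\geq1$, let $\ell_k=n_{k-1}^2$ and $\tau_k=\exp(-n_{k-1}^3)$. Define
\[
\Omega(x)=\sum_{k\geq1}\tau_k\,\omega_k(x_0\dots x_{\ell_k-1}),
\]
where the matrices $\omega_k(w)$ are independent and uniformly distributed in the unit ball of the operator norm. We refer to the family $\omega_k(\cdot)$ as \emph{level $k$}. Since $\sum\tau_ke^{\alpha\ell_k}<\infty$, the law of $\Omega$ is compactly supported in every $C^\alpha$.

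Fix $M\in C^\alpha$. If $M+\Omega$ takes invertible values, then for some $k_*$ it stays uniformly invertible whatever the values of the levels $k\geq k_*$. For given $k_*$, this event depends only on the levels below $k_*$, and we condition on them. We may thus assume that one constant $\Gamma$ works for all realizations. From now on, $a_n$ and $\chi$ refer to $M+\Omega$, and $k$ is large.

The loss of growth between the scales $n_k$ and $n_{k+1}$ is
\[
\Delta_k=\frac1{n_{k+1}}\Bigl(\sum_{0\leq j<n_{k+1}/n_k}a_{n_k}\circ T^{jn_k}-a_{n_{k+1}}\Bigr)\in[0,2\Gamma].
\]
For every invariant probability $\nu$, the integrals telescope:
\begin{equation}\label{eq:telescope}
\sum_{j\geq k}\int\Delta_j\dd\nu=\int\frac{a_{n_k}}{n_k}\dd\nu-\chi(\nu)\leq2\Gamma .
\end{equation}
Define $z_k(x)$ by the same formula as $\Delta_k(x)$, with two changes. The levels above $k+1$ are deleted, and $x$ is replaced by a fixed reference point of its cylinder on $[-Kn_{k+1},Kn_{k+1})$. Then $z_k$ has range $Kn_{k+1}$, takes values in $[0,2\Gamma]$, and satisfies $\abs{z_k-\Delta_k}\leq1/n_{k+1}$ by ($*$).

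The key estimate says that, on average over level $k$, adding a fixed small multiple of $z_k$ to a potential hardly changes its pressure. The multiple does not depend on $k$, so the estimate can be iterated over all scales.

\begin{prop}\label{prop:step}
Let $c>0$, and let $s>0$ be such that $\theta=2Ks$ satisfies $\theta\leq1/(2d)$ and $4\theta\Gamma\leq c/2$. The following holds for large $k$. Fix all levels other than $k$, and let $\E_k$ be the expectation over level $k$. If $g$ is a fixed function of range $Kn_{k-1}$ with $\norm g_\infty\leq k^2$ and $\gap(g)\geq c$, then
\[
\E_k\,P(g+sz_k)\leq P(g)+1/n_{k-1}.
\]
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:prevalent}]
Fix a rational $c>0$. Choose $s=s(c)$ as in the proposition, with also $s(2\Gamma+1)\leq c$. Let $\phi$ be a rational-valued function of finite range with $\gap(\phi)\geq2c$. For $k$ large and $q\geq0$, put
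\[
g_q=\phi+s\sum_{0\leq j<q}z_{k+2j}.
\]
This function does not depend on level $k+2q$. It has range $Kn_{k+2q-1}$ and sup norm at most $(k+2q)^2$. Since $g_q\geq\phi$, \eqref{eq:telescope} gives $\gap(g_q)\geq2c-s(2\Gamma+1)\geq c$. Hence $\E P(g_{q+1})\leq\E P(g_q)+1/n_{k+2q-1}$.

By monotone convergence, $\Pi_k=\sup_qP(g_q)-P(\phi)\geq0$ has expectation at most $2/n_{k-1}$. So $\Pi_k\to0$ almost surely. The variational principle gives, for every invariant $\nu$,
\[
s\sum_{j\geq k}\int z_j\dd\nu\leq2I_\phi(\nu)+\Pi_k+\Pi_{k+1}.
\]
With~\eqref{eq:telescope}, we obtain almost surely
\begin{equation}\label{eq:uniform}
\limsup_{k\to\infty}\ \sup_\nu\Bigl(\int\frac{a_{n_k}}{n_k}\dd\nu-\chi(\nu)-\frac2{s(c)}I_\phi(\nu)\Bigr)\leq0 .
\end{equation}

Fix a realization for which this holds for the countably many triples $(i,c,\phi)$. (The existence of rationals $s(c)>0$ with this property is a Borel condition on the cocycle, as the definition of prevalence requires.) Let $\mu$ be the Gibbs measure of any Hölder potential $\psi$, and let $I_\psi(\nu_j)\to0$. Choose $c$ with $2c<\gap(\psi)$. Then~\eqref{eq:uniform} applies, with the same $s(c)$, to all $\phi$ in our countable family that are close enough to $\psi$. As $\nu_j\to\mu$, it yields
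\[
\liminf_j\chi(\nu_j)\geq\chi(\mu)-4\norm{\phi-\psi}_\infty/s(c).
\]
Let $\phi\to\psi$. Lemma~\ref{lem:criterion} and (F2) complete the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

Write $N=n_{k-1}$, $\ell=N^2$, $\tau=e^{-N^3}$, $m=n_k=N^4$ and $n=n_{k+1}=N^{16}$. We view $z_k$ as a function of a word $w$ of length $b=2Kn$, indexed by $[-Kn,Kn)$. The \emph{window} at $j\in[0,n)$ is the subword $w_j\dots w_{j+\ell-1}$. Let $J(w)$ be the set of $j\in[0,n)$ whose window also occurs at another position of $[0,n)$.

\medskip
\emph{Step 1: if $A,A'$ are invertible, $B$ is any matrix and $\omega$ is uniform in the unit ball, then}
\begin{equation}\label{eq:moment}
\E\norm{\Lambda^i(A(B+\tau\omega)A')}^{-\theta}\leq C_d\tau^{-1}\norm{\Lambda^iA}^{-\theta}\norm{\Lambda^iA'}^{-\theta}.
\end{equation}
The singular value decompositions of $A$ and $A'$ give isometries $U,U':\R^i\to\R^d$ such that $\norm{\Lambda^i(AXA')}\geq\norm{\Lambda^iA}\norm{\Lambda^iA'}\abs{\det(U^tXU')}$ for all $X$. The polynomial $Q(\omega)=\det(U^t(B+\tau\omega)U')$ has leading part $\tau^i\det(U^t\omega U')$, whose supremum on the ball is $\tau^i$. So $\sup\abs Q\geq c_d\tau^d$. Nonzero polynomials of degree at most $d$ satisfy $\mathbb P(\abs Q\leq t\sup\abs Q)\leq C_dt^{1/d}$ on this ball; see~\cite{CW}. Since $\theta\leq1/(2d)$, \eqref{eq:moment} follows.

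\medskip
\emph{Step 2: for every word $w$,}
\begin{equation}\label{eq:oneword}
\E_k\,e^{\theta nz_k(w)}\leq\exp\bigl(2\theta\Gamma\Card J(w)+2n/N\bigr).
\end{equation}
Cut $[0,n)$ into blocks of length $m$. In each block not contained in $J(w)$, select the first position outside $J(w)$. Let $h\leq n/m$ be the number of selected positions. The product of length $n$ in the definition of $z_k$ takes the form $\mathcal A=A_hX_hA_{h-1}\dotsm X_1A_0$, where the $X_q=B_q+\tau\omega^{(q)}$ are the factors at the selected positions. The selected windows occur only once. Hence the $\omega^{(q)}$ are distinct variables of level $k$, and no $A_{q'}$ or $B_{q'}$ depends on them.

Consider the part of the block of $X_q$ that follows $X_q$. The whole block is obtained from it by adding, at the beginning, $X_q$ and some positions of $J(w)$. The segment of $A_q$ is obtained from it by adding positions of $J(w)$ at the end. The remaining blocks, and $A_0$, involve only positions of $J(w)$. Therefore
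\[
nz_k(w)\leq2\Gamma\Card J(w)+\Gamma h+\sum_{q=0}^h\log\norm{\Lambda^iA_q}-\log\norm{\Lambda^i\mathcal A}.
\]
Integrate over $\omega^{(h)},\dots,\omega^{(1)}$ in turn, using~\eqref{eq:moment}. This gives~\eqref{eq:oneword}, because $(C_de^{\Gamma}/\tau)^{n/m}\leq e^{2n/N}$.

\medskip
\emph{Step 3: with $P=P(g)$ and $D=O(k^2N)$ given by Lemma~\ref{lem:words},}
\begin{equation}\label{eq:repeat}
\sum_{\abs w=b}\exp\bigl(g(w)+2\theta\Gamma\Card J(w)\bigr)\leq2e^{bP+D}.
\end{equation}
At least half of the positions in $J(w)$ have a window that occurs at an earlier position of $[0,n)$. Among these, choose greedily $p$ positions with disjoint windows, so that $\Card J(w)\leq2p\ell$. Record each chosen position and an earlier occurrence of its window. There are at most $n^{2p}$ such records.

Given the record, $w$ is determined by its restrictions to the $p+1$ intervals complementary to the chosen windows: the missing symbols can be copied from left to right. Apply the first inequality of Lemma~\ref{lem:words} to these intervals and the second to the windows. The sum of $e^{g(w)}$ over the words with a given record is then at most $\exp(bP+D+p(2D-c\ell))$. So the left side of~\eqref{eq:repeat} is at most
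\[
e^{bP+D}\sum_{p\geq0}\bigl(n^2e^{2D-c\ell+4\theta\Gamma\ell}\bigr)^p .
\]
As $4\theta\Gamma\leq c/2$ and $D+\log n=o(\ell)$, this proves~\eqref{eq:repeat}.

\medskip
To conclude, recall that $b\,h(\nu)$ is at most the entropy of the partition into cylinders of length $b$. The variational principle and Jensen's inequality thus give
\[
e^{bP(g+sz_k)}\leq\sum_{\abs w=b}e^{g(w)+bsz_k(w)},
\]
and $bs=\theta n$. By Steps 2 and 3, the expectation of the right side is at most $2e^{bP+D+2n/N}$. Using Jensen's inequality again and $b\geq4n$, we get $\E_kP(g+sz_k)\leq P+1/N$. \qed

\section{Large deviations from holonomies}\label{sec:sufficient}

We now prove Theorem~\ref{thm:sufficient}. The proof in~\cite{GS} rests on the uniqueness of a $u$-state. We instead quotient by the vectors that grow slowly for almost every future, as Furstenberg and Kifer~\cite{FK} do for independent matrices. The quotient need not have a stable holonomy, but the argument does not require one.

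\subsection{Consequences of the two assumptions}

The first lemma adds recurrence to the holonomy blocks of~\cite{Vi}.

\begin{lem}\label{lem:u}
Assume \textup{(u)}. There are increasing compact sets $G_k$, each a union of local unstable sets, such that for every $\delta>0$ some $G_k$ is $\delta$-recurrent. There are invertible matrices $H_{x\to y}$, for $x\in G=\bigcup G_k$ and $y\in W^u_\loc(x)$, which are continuous over each $G_k$ and satisfy~\eqref{eq:holonomy} whenever both sides are defined.
\end{lem}
\begin{proof}
If there is a continuous holonomy, take $G_k=\Sigma$. Otherwise, let $Q_n(x)=M^n(T^{-n}x)$ and $0<\sigma<\int w\dd\mu-(\lambda_1-\lambda_d)$. The functions
\[
q_n=\log(\norm{Q_n}\norm{Q_n^{-1}})-(S_nw)\circ T^{-n}+\sigma n
\]
are subadditive over $T^{-1}$, and $\int q_N\dd\mu<0$ for large $N$. By (F1) and (F3), the compact set $K_k=\{\sup_nq_n\leq k\}$ is $\delta$-recurrent for large $k$. Let $G_k$ be the union of the local unstable sets meeting $K_k$.

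Put $H^n_{x\to y}=Q_n(y)Q_n(x)^{-1}$. Then
\[
(H^n_{x\to y})^{-1}H^{n+1}_{x\to y}=Q_n(x)\,M(T^{-n-1}y)M(T^{-n-1}x)^{-1}\,Q_n(x)^{-1}.
\]
For $x\in K_k$ and $y\in W^u_\loc(x)$, this matrix and its inverse are $\Id+O(e^{k-\sigma n})$. So $H^n_{x\to y}$ and its inverse converge uniformly. The same then holds for $H^n_{y\to z}=H^n_{x\to z}(H^n_{x\to y})^{-1}$ over $G_k$. The limit has the required properties.
\end{proof}

For every $y$, let $V(y)=\{v:\limsup_{n\to+\infty}\frac1n\log\norm{M^n(y)v}<\lambda_1\}$. This is a subspace, and $M(y)V(y)=V(Ty)$. The next lemma is a form of Ruelle's perturbation theorem~\cite{Ru}.

\begin{lem}\label{lem:s}
Assume \textup{(s)}. For almost every $x$, the subspaces $V(y)$ are proper and depend continuously on $y\in W^s_\loc(x)$. Moreover, for each $\epsilon>0$ there is $c=c(x,\epsilon)>0$ such that, for all such $y$, all $v$ and all $n\geq0$,
\[
\dist(M^n(y)v,V(T^ny))\geq c\,e^{n(\lambda_1-\epsilon)}\dist(v,V(y)).
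\]
\end{lem}
\begin{proof}
Suppose first that $M$ is Hölder. Let $\lambda'$ be the largest exponent below $\lambda_1$; if there is none, the second block below is absent. Take $\epsilon$ small. For almost every $x$, Lyapunov norms~\cite{BP} provide matrices $P_n$ with $\norm{P_n^{\pm1}}\leq Ce^{\epsilon n}$ and
\[
P_{n+1}M(T^nx)P_n^{-1}=\diag(A_n,D_n),\qquad\norm{A_n^{-1}}\leq e^{-\lambda_1+\epsilon},\quad\norm{D_n}\leq e^{\lambda'+\epsilon}.
\]
For $y\in W^s_\loc(x)$, the matrix $P_{n+1}M(T^ny)P_n^{-1}=\left(\begin{smallmatrix}A'_n&B'_n\\C'_n&D'_n\end{smallmatrix}\right)$ differs from this one by $o(1)$, uniformly in $y$. The preimage under it of a graph $\{(\Phi v,v)\}$ is the graph of $(A'_n-\Phi C'_n)^{-1}(\Phi D'_n-B'_n)$. For $n\geq n_0$, this operation is a uniform contraction of $\{\norm\Phi\leq1\}$. We get an invariant sequence of graphs $\Phi_n(y)$, $n\geq n_0$, each continuous in $y$.

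On these graphs, the second coordinate is multiplied at each step by $D_n+o(1)$. The transverse coordinate $v_1-\Phi_nv_2$ is multiplied by $A'_n-\Phi_{n+1}C'_n=A_n+o(1)$. Pull the graphs back to time $0$. We obtain a continuous subspace on which the growth rate is at most $\lambda'+3\epsilon$, and which satisfies the stated inequality with $3\epsilon$. It consists exactly of the vectors with growth rate below $(\lambda_1+\lambda')/2$. So it does not depend on $\epsilon$, and it equals $V(y)$.

At $y=x$ the argument uses no regularity. If there is a continuous stable holonomy, it carries the conclusion from $x$ to $W^s_\loc(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sufficient}}

Assumption (s) and the conclusion of Lemma~\ref{lem:u} pass to exterior powers. It is therefore enough to bound the lower deviations of $\log\norm{M^n}$ using only the conclusions of the two lemmas. Let $\Gamma=\sup\log\norm{M(x)^{\pm1}}$.

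We regard $G_k$ also as a set of pasts. Choose $\pi x\in W^u_\loc(x)$ with a future that depends only on $x_0$. On the full measure set $G$, put $h(x)=H_{x\to\pi x}$; on $G_k$ we have $\norm{h^{\pm1}}\leq C_k$. Define
\[
B^n(x)=h(T^nx)M^n(x)h(x)^{-1},\qquad V'(x)=h(x)V(x).
\]
By~\eqref{eq:holonomy}, $B^n$ is measurable for $\mathcal F_n=\sigma(x_j:j\leq n)$. For a past $a\in G$ and $\tau\geq0$, let
\[
p_\tau(a,v)=\mu_a\{b:\dist(v,V'(a,b))\leq\tau\},\qquad L(a)=\{v:p_0(a,v)=1\}.
\]
Then $L(a)$ is a subspace, contained in $V'(a,b)$ for $\mu_a$-almost every $b$. In particular it is proper, and $p_\tau(a,v)$ depends only on $v$ modulo $L(a)$. Put
\[
\bar p_\tau(a)=\sup\{p_\tau(a,v):v\perp L(a),\ \norm v=1\}.
\]

\emph{Step 1: $L$ is invariant, and $\bar p$ is upper semicontinuous on large sets.}
By invariance of $\mu$ and of $V$, for almost every $x=(a,b)$ and all $n$ and $v$,
\begin{equation}\label{eq:markov}
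\mu_a(v\in V'\mid x_1,\dots,x_n)=p_0\bigl((T^nx)_-,B^n(x)v\bigr).
\end{equation}
Thus $B^n(x)L(x_-)\subseteq L((T^nx)_-)$. By ergodicity, $\dim L$ is almost everywhere equal to a constant $\ell$, and the inclusion is almost surely an equality.

For $\mu_+$-almost every $b$, the space $V'(a,b)$ is continuous in $a\in G_k$. By (G1) and Fatou's lemma, $p_\tau(a,v)$ is jointly upper semicontinuous in $(a,v,\tau)$ over $G_k$. So $L$ has closed graph over $G_k$. The set $G^*_k=\{a\in G_k:\dim L(a)\geq\ell\}$ is therefore compact. Its subset $G^\circ_k$ where $\dim L=\ell$ is relatively open, has full measure in $G_k$, and $L$ is continuous on it. Consequently $\bar p_\tau(a)$ is upper semicontinuous on $G_k^\circ\times[0,\infty)$, and $\bar p_0<1$ there.

\medskip
\emph{Step 2: $\bar p_0=0$ almost everywhere.}
Choose $p_*<1$ such that $\{\bar p_0\leq p_*\}$ has positive measure. Almost every orbit visits this set infinitely often. Take a typical past $a$ and any $v\notin L(a)$. For $\mu_a$-almost every future, $B^n(x)v\notin L((T^nx)_-)$ for all $n$, so~\eqref{eq:markov} is at most $p_*$ infinitely often. By Lévy's zero-one law, it converges to the indicator of $\{v\in V'\}$. This indicator must vanish almost surely.

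\medskip
\emph{Step 3: uniform growth from a recurrent set.}
Fix $\epsilon,\delta>0$, and $k$ such that $G_k$ is $\delta$-recurrent. The sets $O_\tau=\{a\in G^\circ_k:\bar p_\tau(a)<\delta\}$ are relatively open in $G^*_k$. As $\tau\downarrow0$, they exhaust $G_k^*$ up to a null set. By Lemma~\ref{lem:open}, we can fix $\tau>0$ such that $O=O_\tau$ is $2\delta$-recurrent.

We claim that, if $N$ is large, then for almost every $a\in O$ and all $v\notin L(a)$,
\begin{equation}\label{eq:growth}
\mu_a\Bigl\{T^Nx\in G_k,\ \dist\bigl(B^N(x)v,L((T^Nx)_-)\bigr)<e^{N(\lambda_1-\epsilon)}\dist(v,L(a))\Bigr\}\leq2\delta .
\end{equation}
We may assume that $v$ is a unit vector orthogonal to $L(a)$. Outside a set of $\mu_a$-measure $\delta$, we have $\dist(v,V'(x))>\tau$. For large $N$, Lemma~\ref{lem:s} and the bound $\mu_a\leq\norm\rho_\infty\mu_+$ show that, outside another set of $\mu_a$-measure $\delta$, the matrix $M^N(x)$ multiplies distances to $V$ by at least $e^{N(\lambda_1-\epsilon/2)}$. For the remaining points with $T^Nx\in G_k$, almost surely,
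\[
\dist\bigl(B^N(x)v,L((T^Nx)_-)\bigr)\geq\dist\bigl(B^N(x)v,V'(T^Nx)\bigr)\geq C_k^{-2}\tau e^{N(\lambda_1-\epsilon/2)}.
\]
This proves~\eqref{eq:growth}. We also require $C_k^2\leq e^{\epsilon N}$.

\medskip
\emph{Step 4: conclusion.}
Choose $v(a)\notin L(a)$ measurably, and let
\[
r_j(x)=\dist\bigl(B^j(x)v(x_-),L((T^jx)_-)\bigr)>0 .
\]
Let $\mathcal B_j$ be the event that $T^jx\in O$, $T^{j+N}x\in G_k$ and $r_{j+N}<e^{N(\lambda_1-\epsilon)}r_j$. It belongs to $\mathcal F_{j+N}$, and $\mu(\mathcal B_j\mid\mathcal F_j)\leq2\delta$ by~\eqref{eq:growth}. Apply Azuma's inequality in each residue class modulo $N$. Outside an exponentially small set, at most $3\delta n$ of the events $\mathcal B_j$, $j<n$, occur. By recurrence, outside a further exponentially small set, all but $6\delta n$ of the times $j<n$ satisfy
\[
T^jx\in G_k,\qquad T^{j+N}x\in G_k,\qquad r_{j+N}\geq e^{N(\lambda_1-\epsilon)}r_j .
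\]

Define $\hat r_j$ like $r_j$, after applying $h(T^jx)^{-1}$ to both the vector and the subspace. These are the successive norms of a vector under a quotient of $M$. Hence $\abs{\log(\hat r_{j+1}/\hat r_j)}\leq\Gamma$ and $\hat r_n/\hat r_0\leq\norm{M^n(x)}$. At the good times, $\log(\hat r_{j+N}/\hat r_j)\geq N(\lambda_1-2\epsilon)$. At the others, it is at least $-N\Gamma\geq N(\lambda_1-2\Gamma)$. Summing over $j<n$ and dividing by $N$, we obtain
\[
\log\norm{M^n(x)}\geq n(\lambda_1-2\epsilon-12\Gamma\delta)-2\Gamma N .
\]
Since $\epsilon$ and $\delta$ are arbitrary, the theorem follows. \qed

\appendix
\section{Hölder counterexamples at the threshold}\label{app:counter}

We prove Theorem~\ref{thm:counter}. We may assume that $T$ is mixing. Indeed, if $T$ has period $p$, apply the mixing case to $T^p$ on a cyclic class, coded by blocks of length $p$, with $p\alpha$ and the sequence $p\beta_{pn}$. Then extend the cocycle by the identity.

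We start from a cocycle of Kifer's type~\cite{Ki}, which is diagonal except at rare defects where it exchanges the two axes. Such exchanges underlie the examples of~\cite{BV,Bu} and~\cite[Appendix~A]{GS}, where a perturbation creates them. Our perturbations remove them, scale after scale, in the spirit of hierarchical error correction~\cite{Ga}. An isolated defect is repaired by a tiny rotation at the defect and two shears at distance $t$ on either side. The shears have size about $e^{-(\lambda_1-\lambda_2)t}$ and range about $t$, which explains the threshold. An exchange that is repaired very late causes a cancellation over a long time.

Let $\Gamma=\alpha+1$. In this appendix, $C$, $c$ and the constants in $O(\cdot)$ depend only on $\mu$ and $\alpha$. The number $\kappa_0>0$ is small enough in terms of these constants.

\begin{definition}\label{def:config}
A \emph{configuration} of range $r$ consists of an $SL(2,\R)$-valued cocycle $M$, two fields of lines $u,s$ and a nonempty set $Z\subseteq\Sigma$ of \emph{defects}, all of range $r$, with the following properties.
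\begin{enumerate}
\item $\norm M_\infty\leq e^{\Gamma-1/r}$ and $\sin\angle(u,s)\geq e^{-\Gamma r}$.
\item If $x\notin Z$, then $M(x)u(x)=u(Tx)$ and $M(x)s(x)=s(Tx)$.
\item Let $W$ be the set of $x\in Z$ such that $M(x)u(x)=s(Tx)$, $M(x)s(x)=u(Tx)$, and $T^jx\notin Z$ for $0<\abs j\leq2r$. Then $\mu(W)\geq\mu(Z)/2$.
\item Let $\phi(x)=\log\norm{M(x)|_{u(x)}}$, $\gamma=2\int\phi\dd\mu$ and $\kappa=\min(\kappa_0,(\gamma-\alpha)/10)$. Then $\gamma>\alpha$ and $r\geq1/\kappa$.
\end{enumerate}
An integer $t$ is \emph{admissible} if $\kappa^{-4}r\leq t\leq\kappa^6/\mu(Z)$. We put $n(t)=2\lfloor\kappa t/(10\Gamma)\rfloor$.
\end{definition}

\begin{lem}\label{lem:visible}
Consider a configuration, an admissible $t$ and $n=n(t)$. Let $M'$ be an $SL(2,\R)$-valued cocycle with $\norm{M'}_\infty\leq e^\Gamma$ and $\norm{M'-M}_\infty\leq2e^{-\kappa t/2}$. Then
\[
\mu\bigl\{\abs[\big]{\log\norm{M'^n}-n\gamma/2}\leq\kappa n\bigr\}\geq\tfrac12,\qquad
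\mu\{\log\norm{M'^n}\leq\alpha n/4\}\geq c\kappa t\mu(Z).
\]
\end{lem}

\begin{lem}\label{lem:repair}
Given a configuration and an admissible $t$, there is a configuration $(\tilde M,\tilde u,\tilde s,\tilde Z)$ of range $\tilde r=5t$ such that
\[
\norm{\tilde M-M}_\alpha\leq e^{-\kappa t/2},\qquad\mu(\tilde Z)\leq3\kappa^5\mu(Z),\qquad\abs{\tilde\gamma-\gamma}\leq Ct\mu(Z).
\]
\end{lem}

We show first how these lemmas give the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $Z$ be the cylinder of range $r$ around a nonperiodic point, and let $u,s$ be the coordinate axes. Let $M=\diag(e^\alpha,e^{-\alpha})$ off $Z$; on $Z$, follow this matrix by a quarter turn. Then $\gamma=2\alpha$. For $0<\abs j\leq2r$, (G2) gives $\mu(Z\cap T^{-j}Z)\leq Ce^{-c\abs j}\mu(Z)$, and for fixed $j$ this set is empty when $r$ is large. Also $r\mu(Z)\to0$. So for large $r$ we have a configuration with an admissible integer.

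After any application of Lemma~\ref{lem:repair}, we have $\abs{\tilde\kappa-\kappa}\leq C\kappa^6\leq\kappa/10$. The integer $\tilde t=\lceil\tilde\kappa^{-4}\tilde r\rceil\leq10\kappa^{-4}t$ then satisfies
\begin{equation}\label{eq:halve}
\tilde t\mu(\tilde Z)\leq30\kappa\,t\mu(Z)\leq t\mu(Z)/2\leq\tilde\kappa^6 .
\end{equation}
It is thus the smallest admissible integer of the new configuration, and the lemma can be iterated indefinitely.

At each stage, let $t^*$ be the largest admissible integer. If $\beta_{n(t^*)}\leq\kappa^8$, we use $t=t^*$ and call the step \emph{long}. Otherwise we use the smallest admissible integer. There are infinitely many long steps. Indeed, suppose that there are none after some stage, with parameter $\kappa$. By~\eqref{eq:halve}, the total later variation of $\gamma$ is $O(\kappa^6)$, so all later parameters are at least $\kappa/2$. As $n(t^*)\geq r\to\infty$, the condition for a long step is eventually met, a contradiction.

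Index the stages by $k$, and write $n_k=n(t_k)$. Since $\kappa_{k+1}t_{k+1}\geq5t_k$, the cocycles $M_k$ converge in $C^\alpha$ to a cocycle $M_\infty$, with $\norm{M_\infty-M_k}_\alpha\leq2e^{-\kappa_kt_k/2}$. Lemma~\ref{lem:visible} applies to $M'=M_\infty$ at every stage. Let $\lambda_1$ be the top exponent of $M_\infty$. As $n^{-1}\log\norm{M_\infty^n}\to\lambda_1$ in probability, the first estimate of the lemma gives
\begin{equation}\label{eq:exponent}
\abs{\lambda_1-\gamma_k/2}\leq\kappa_k+o(1).
\end{equation}
In particular $\lambda_1\geq\alpha/2$. At a long step, $t_k\mu(Z_k)\geq\kappa_k^6/2$, so the second estimate gives
\[
\mu\{\log\norm{M_\infty^{n_k}}\leq\alpha n_k/4\}\geq\kappa_k^8\geq\beta_{n_k}.
\]
The left side tends to $0$ because $\lambda_1>\alpha/4$. So $\kappa_k\to0$ and $\gamma_k\to\alpha$ along the long steps. By~\eqref{eq:exponent}, $\lambda_1=\alpha/2$, and the theorem follows.
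\end{proof}

It remains to prove the two lemmas. Fix a configuration and an admissible $t$. If $y,\dots,T^{m-1}y\notin Z$, then preservation of area and the bound on the angle give
\begin{equation}\label{eq:diag}
\log\norm{M^m(y)|_{u(y)}}=S_m\phi(y),\qquad\log\norm{M^m(y)|_{s(y)}}=-S_m\phi(y)+O(r).
\end{equation}
Let $Z_0$ be the set of $x\in Z$ such that $T^jx\notin Z$ for $2r<\abs j\leq12t$, and such that $S_m\phi(x)$ and $S_m\phi(T^{-m}x)$ are within $\kappa m$ of $m\gamma/2$, both for $m=t$ and for $m=n(t)/2$.

\begin{lem}\label{lem:clean}
If $m\geq\kappa^{-5/2}r$, then $\mu\{\abs{S_m\phi-m\gamma/2}>\kappa m/2\}\leq\kappa^6$. Moreover, $\mu(Z\setminus Z_0)\leq C\kappa^6\mu(Z)$.
\end{lem}
\begin{proof}
Split $S_m\phi$ into $3r$ sums along progressions of step $3r$, each with at most $2m/(3r)$ terms. Hölder's inequality, (G3) and Hoeffding's lemma give, for real $\theta$,
\[
\int\exp\Bigl(\theta\,\frac{S_m\phi-m\gamma/2}{3r}\Bigr)\dd\mu\leq\exp\Bigl(\frac m{3r}\bigl(\theta^2\Gamma^2+Ce^{-cr}\bigr)\Bigr).
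\]
Take $\theta=\pm\kappa/(4\Gamma^2)$ and use $r\geq1/\kappa$. The probability in the statement is then at most $2e^{-c\kappa^2m/r}\leq\kappa^6$.

For $\abs j>2r$, (G3) gives $\mu(Z\cap T^{-j}Z)\leq C\mu(Z)^2$, and $t\mu(Z)\leq\kappa^6$. In the Birkhoff sums defining $Z_0$, we have $m\geq c\kappa^{-3}r$, so the terms with $\abs j\leq2r$ contribute $O(\kappa^3m)$. The other terms depend only on coordinates lying on one side of $[-r,r]$. We conclude with (G3) and the first estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:visible}]
We have $\norm{M'^n-M^n}\leq2ne^{\Gamma n-\kappa t/2}\leq1$. Both norms are at least $1$, so their logarithms differ by at most $\log2$. Note that $r=O(\kappa^3n)$.

With probability at least $1-\kappa^6$, there is no defect at the times $[0,n)$. Then $\log\norm{M^n}=\abs{S_n\phi}+O(r)$ by~\eqref{eq:diag}, and Lemma~\ref{lem:clean} gives the first estimate.

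Let $x\in W\cap Z_0$ and $m=n/2$. The only defect at the times $[-m,m)$ is the exchange at time $0$. By~\eqref{eq:diag},
\[
\log\norm{M^n(T^{-m}x)}\leq\abs{S_m\phi(x)-S_m\phi(T^{-m}x)}+O(r)\leq2\kappa n .
\]
Shifting the base point by one step changes this logarithm by at most $2\Gamma$. Hence $\log\norm{M'^n}\leq\alpha n/4$ on $T^{j-m}(W\cap Z_0)$ for $0\leq j\leq\alpha n/(20\Gamma)$. These sets are disjoint, and each has measure at least $\mu(Z)/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
We set aside some exchanges for later stages. By (G2), each cylinder of range $4r$ contained in $W$ has measure at most $Ce^{-cr}\mu(Z)\leq\kappa^5\mu(Z)$. So there is $W'\subseteq W$ of range $4r$ with $\kappa^5\mu(Z)\leq\mu(W')\leq2\kappa^5\mu(Z)$. We attempt a repair at every point of
\[
Y=\{x\in Z\setminus W':T^{-j}x\notin Z\text{ for }1\leq j\leq4r\}.
\]

\emph{Step 1: the new cocycle.}
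Let $\eta=e^{-\kappa t}$. For $x\in Y$, put $s'(x)=M^{5r}(x)^{-1}s(T^{5r}x)$, and define three matrices.
\begin{itemize}
\item $\Theta(x)$ is the identity if $\angle(u(x),s'(x))\geq\eta/2$, and the rotation by $\eta$ otherwise. In both cases, $\angle(\Theta(x)u(x),s'(x))\geq\eta/2$.
\item $R^+(T^tx)$ is the unipotent matrix that fixes $s(T^tx)$ and sends the line $M^t(x)\Theta(x)u(x)$ to $u(T^tx)$.
\item $R^-(T^{-t}x)$ is the unipotent matrix that fixes $u(T^{-t}x)$ and sends the line $s(T^{-t}x)$ to $M^{-t}(x)\Theta(x)^{-1}s'(x)$.
\end{itemize}
If one of the two shears does not exist, or is not within $e^{-(\alpha+\kappa)t}$ of the identity, we replace it by the identity and say that it is \emph{cancelled}. At all other points, $\Theta$, $R^+$ and $R^-$ are the identity. Let $\tilde M=M\Theta R^+R^-$.

The function $\Theta$ has range $6r$, and $R^\pm$ have range $t+6r$. Therefore
\[
\norm{\tilde M-M}_\alpha\leq\norm{M(\Theta-\Id)}_\alpha+\norm{M\Theta(R^+R^--\Id)}_\alpha\leq Ce^{6\alpha r-\kappa t}\leq e^{-\kappa t/2}.
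\]
Also $\norm{\tilde M}_\infty\leq e^{\Gamma-1/r}(1+\eta)^2\leq e^{\Gamma-1/\tilde r}$.

\medskip
\emph{Step 2: most repairs succeed.}
Let $Y_0$ be the set of $x\in Y$ for which neither shear is cancelled, and whose defects at the times $[-3t,3t]$ all occur in $[0,4r]$. We claim that
\begin{equation}\label{eq:success}
Z_0\setminus W'\subseteq\bigcup_{0\leq j\leq2r}T^jY_0,\qquad Y\cap Z_0\subseteq Y_0 .
\end{equation}
Let $y\in Z_0\setminus W'$, and let $x=T^{-j}y$ be its first defect at the times $[-2r,0]$. If $y\in Y$, then $x=y$. If $j>0$, then $x\notin W$. In all cases $x\in Y$, and its defects are located as required. So we only have to estimate the shears of $x$.

Denote by $e_u,e_s$ unit vectors in $u,s$. At $T^{5r}x$, the image of $\Theta(x)u(x)$ makes an angle at least $\eta e^{-Cr}$ with $s$. It is thus spanned by $e_u+ze_s$ with $\abs z\leq e^{\kappa t+Cr}$. Likewise, $\Theta(x)^{-1}s'(x)$ is spanned by $e_s+ze_u$ at $x$, with $\abs z\leq Ce^{\kappa t}$. Push the first line forward to time $t$, and pull the second back to time $-t$. No defect is crossed. By~\eqref{eq:diag} and the definition of $Z_0$, in both cases $\abs z$ is multiplied by at most $e^{-(\gamma-2\kappa)t+Cr}$. A shear with coefficient $z$ in the basis $(e_u,e_s)$ is within $\abs ze^{\Gamma r}$ of the identity. Since $\gamma\geq\alpha+10\kappa$, both shears are within
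\[
e^{-(\gamma-3\kappa)t+Cr}\leq e^{-(\alpha+\kappa)t}
\]
of the identity. This proves~\eqref{eq:success}.

\medskip
\emph{Step 3: the new line fields.}
Let $x\in Y_0$. Its only visit to $Y$ at the times $[-3t,3t]$ is at time $0$. Hence
\[
\tilde M^{2t+1}(T^{-t}x)=M(T^tx)\,R^+(T^tx)\,M^t(x)\,\Theta(x)\,M^t(T^{-t}x)\,R^-(T^{-t}x).
\]
By the choice of the shears, this matrix sends $u(T^{-t}x)$ to $u(T^{t+1}x)$ and $s(T^{-t}x)$ to $s(T^{t+1}x)$. On the segment $\{T^jx:\abs j\leq t\}$, define $\tilde u$ and $\tilde s$ by pushing $u(T^{-t}x)$ and $s(T^{-t}x)$ forward with $\tilde M$. These segments are disjoint and never adjacent. Elsewhere, let $\tilde u=u$ and $\tilde s=s$. Put
\[
\tilde Z=(Z\cup T^tY\cup T^{-t}Y)\setminus\bigcup_{\abs j\leq t}T^jY_0 .
\]
Property (2) of Definition~\ref{def:config} holds by construction. The set $Y_0$ has range $3t+r$, so all the new objects have range $5t$. Finally, $\sin\angle(\tilde u,\tilde s)\geq e^{-\Gamma r-4\Gamma t}\geq e^{-\Gamma\tilde r}$, which completes (1).

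\medskip
\emph{Step 4: the new defects and exponent.}
By~\eqref{eq:success}, $\tilde Z$ is contained in the union of $W'$, $Z\setminus Z_0$ and $T^{\pm t}(Z\setminus Z_0)$. Thus
\[
\mu(\tilde Z)\leq\mu(W')+C\kappa^6\mu(Z)\leq3\kappa^5\mu(Z).
\]
A point $x\in W'\cap Z_0$ has no other defect at the times $[-12t,12t]$, and $x\notin Y$. So nothing is modified at the times $[-10t,10t]$, and $x\in\tilde W$. Hence $\mu(\tilde W)\geq\mu(W')-C\kappa^6\mu(Z)$. This is positive and at least $\mu(\tilde Z)/2$, which gives (3).

The functions $\tilde\phi$ and $\phi$ are bounded by $\Gamma$ and agree outside $\bigcup_{\abs j\leq t}T^jY$. So $\abs{\tilde\gamma-\gamma}\leq Ct\mu(Z)\leq C\kappa^6$, and (4) follows.
\end{proof}

\begin{thebibliography}{DKP}

\bibitem[AM]{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993).

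\bibitem[AV]{AV} A. Avila and M. Viana, \emph{Simplicity of Lyapunov spectra: a sufficient criterion}, Port. Math. 64 (2007).

\bibitem[BP]{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem[BV]{BV} C. Bocker-Neto and M. Viana, \emph{Continuity of Lyapunov exponents for random 2D matrices}, arXiv:1012.0872.

\bibitem[Bo]{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[Bu]{Bu} C. Butler, \emph{Discontinuity of Lyapunov exponents near fiber bunched cocycles}, arXiv:1509.04122.

\bibitem[BCS]{BCS} J. Buzzi, S. Crovisier and O. Sarig, \emph{Strong positive recurrence and exponential mixing for diffeomorphisms}, arXiv:2501.07455.

\bibitem[CW]{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001).

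\bibitem[Ch]{Ch} V. Chulaevsky, \emph{Anderson localization for generic deterministic operators}, J. Funct. Anal. 262 (2012).

\bibitem[DKP]{DKP} P. Duarte, S. Klein and M. Poletti, \emph{Hölder continuity of the Lyapunov exponents of linear cocycles over hyperbolic maps}, arXiv:2110.10265.

\bibitem[FM]{FM} C. Freijo and K. Marin, \emph{Continuity of Lyapunov exponents for non-uniformly fiber-bunched cocycles}, arXiv:1910.14102.

\bibitem[FK]{FK} H. Furstenberg and Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).

\bibitem[Ga]{Ga} P. Gács, \emph{Reliable computation with cellular automata}, J. Comput. System Sci. 32 (1986).

\bibitem[GS]{GS} S. Gouëzel and L. Stoyanov, \emph{Quantitative Pesin theory for Anosov diffeomorphisms and flows}, Ergodic Theory Dynam. Systems 39 (2019). Statements are numbered as in arXiv:1610.05547.

\bibitem[HSY]{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).

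\bibitem[Ki]{Ki} Y. Kifer, \emph{Perturbations of random matrix products}, Z. Wahrsch. Verw. Gebiete 61 (1982).

\bibitem[PP]{PP} K. Park and M. Piraino, \emph{Transfer operators and limit laws for typical cocycles}, arXiv:2007.02349.

\bibitem[Ru]{Ru} D. Ruelle, \emph{Ergodic theory of differentiable dynamical systems}, Publ. Math. IHÉS 50 (1979).

\bibitem[St]{St} L. Stoyanov, \emph{Semi-continuity of Oseledets flags and Pesin sets with exponentially small tails}, arXiv:2212.10237.

\bibitem[Vi]{Vi} M. Viana, \emph{Almost all cocycles over any hyperbolic system have nonvanishing Lyapunov exponents}, Ann. of Math. 167 (2008).

\end{thebibliography}

\end{document}
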